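# Two short proofs for nil-surfaces

Claude

*Autonomous unpublished manuscript*

*Mathematics Subject Classification: 14J70, 13H10*

## 1. Introduction

This note concerns commutative nilpotent algebras $\mathcal N$ over a field $\mathbb F$ of characteristic zero and the varieties that Fels and Kaup [4] attach to them. A linear projection $\pi$ on $\mathcal N$ gives a polynomial map $f(x)=\pi(\exp x-1)$, and its zero set $S$ is called a *nil-surface*. These varieties first arose in CR-geometry, as bases of tube realizations of hyperquadrics [3]. They were then used to compare the moduli algebras of isolated hypersurface singularities [2].

Two theorems carry the theory in [4]. The *reconstruction theorem* [4, Theorem 4.2] deals with maximal ideals of finite dimensional local Gorenstein algebras. It says that the algebra isomorphisms are exactly the linear maps sending one nil-surface, after a translation, onto the other. The *homogeneity theorem* [4, Theorem 3.2] says that $S$ is affinely homogeneous whenever $\mathcal N$ has a grading, in a weak sense, that is compatible with $\pi$. We give short proofs of both theorems in their full generality.

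The reconstruction theorem was first obtained for $\mathbb F=\mathbb C$ in [2], from the CR-automorphisms of a real quadric of codimension two. In [4] the general case is reduced to this one by a Lefschetz argument. The simplest earlier proof known to us is the algebraic one of Isaev [7], outlined in [6]. It checks that $S$ is in Blaschke normal form, deduces from a lemma of Eastwood and Ezhov that linear equivalences are block diagonal, and rebuilds the multiplication through an auxiliary product on $\ker\pi$. None of these three steps is needed below. The set $S$ determines $f$ up to a factor, and $f$ determines the product through the identity
$$\partial_y\partial_zf=\partial_{yz}f .$$
This identity is familiar from Macaulay's inverse systems; compare [7, Section 5] and [8, Section 3.3]. Our observation is that it proves the theorem directly.

The earlier proofs of the homogeneity theorem and its special cases start from affine vector fields or derivations. These are integrated, and transitivity is reached by a dimension argument [2], [3], or by correcting one degree after another [4], [6]. We write down instead, in closed form, an affine bijection $g_a$ with
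$$g_a(0)=a\qquad\text{and}\qquad f(g_a(x))=f(x)+f(a).$$
It comes from a single change of variable in a generating function. It also shows that the additional hypothesis made in [4] for level sets other than $S$ can be dropped.

The plan is the following. Section 2 collects the notation and an elementary fact about polynomials. Section 3 proves the homogeneity theorem, and Section 4, independently of it, the reconstruction theorem. Section 5 illustrates both arguments with a cubic surface. The proofs use no result from the literature.

## 2. Preliminaries

All algebras are commutative and associative over the field $\mathbb F$ of characteristic $0$. The letter $\mathcal N$ denotes a *nilpotent* algebra, so that $\mathcal N^{\nu+1}=0$ for some $\nu$. The least such $\nu$ is the *nil-index*. Before Section 4 the dimension of $\mathcal N$ may be infinite. We put
$$\mathcal N^0:=\mathbb F1\oplus\mathcal N,\qquad \operatorname{Ann}(\mathcal N):=\{x\in\mathcal N:x\mathcal N=0\},$$
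and write $M_e$ for multiplication by $e\in\mathcal N^0$.

The exponential series is a finite sum on $\mathcal N$. It gives a group isomorphism $\exp:\mathcal N\to1+\mathcal N$ with inverse $\log$. For $v\in1+\mathcal N$ and $r\in\mathbb Q$, the power $v^r:=\exp(r\log v)$ is a polynomial in $v$ with rational coefficients.

Every projection $\pi=\pi^2\in\operatorname{End}(\mathcal N)$ is extended to $\mathcal N^0$ by $\pi(1)=0$. We set
$$f:=\pi\circ\exp:\mathcal N\to\pi(\mathcal N),\qquad S=S_\pi:=f^{-1}(0).$$
The group of all affine bijections $g$ of $\mathcal N$ with $f\circ g=f$ is denoted by $\mathsf A_f$.

Since $\mathbb F$ is infinite, polynomials on a vector space of finite dimension may be identified with the functions they define. We write $\partial_y$ for the derivative in the direction of the vector $y$.

**2.1 Lemma.** *Let $F$ be a polynomial on a vector space of finite dimension. Suppose that some vector $s$ satisfies $F(x+\tau s)=F(x)+\tau$ for all $x$ and all $\tau\in\mathbb F$. Then $F$ is irreducible and divides every polynomial that vanishes on $F^{-1}(0)$.*

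*Proof.* In suitable linear coordinates $(\xi,\tau)$ we have $F=\tau+q(\xi)$. This is monic of degree one in $\tau$, hence irreducible. The remainder of a polynomial $P$ on division by $F$ is $P(\xi,-q(\xi))$, which is zero if $P$ vanishes on $F^{-1}(0)$. ∎

## 3. Homogeneous nil-surfaces

We use the weak notion of grading introduced in [4].

**3.1 Definition.** Let $\pi$ be a projection on $\mathcal N$. A vector space decomposition $\mathcal N=\bigoplus_{k>0}\mathcal N_k$ is a *$\pi$-grading* if

(a) $\mathcal N_j\mathcal N\subset\bigoplus_{\ell>j}\mathcal N_\ell$ for all $j>0$, and

(b) $\pi(\mathcal N_{j_1}\cdots\mathcal N_{j_r})\subset\pi(\mathcal N_{j_1+\dots+j_r})$ for all $j_1,\dots,j_r>0$.

An ordinary *grading*, meaning $\mathcal N_j\mathcal N_k\subset\mathcal N_{j+k}$ for all $j,k$, is a $\pi$-grading for every $\pi$.

Let $t$ be an indeterminate. For $p\in\mathcal N^0[t]$ we denote the coefficient of $t^k$ by $p_k$ or $[t^k]\,p$, and the derivative by $p'$. The algebra $t\mathcal N[t]$ is nilpotent, so rational powers of elements of $1+t\mathcal N[t]$ are again polynomials.

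**3.2 Lemma.** *For an integer $d>0$ and $w\in1+t\mathcal N[t]$ put*
$$v:=\sum_{k=0}^{d-1}\frac{d}{d-k}\,w_kt^k,\qquad u:=v^{-1/d}.$$
*Then every $h\in1+t\mathcal N[t]$ satisfies*
$$[t^d]\;w(t)\,h\big(t\,u(t)\big)=w_d+h_d .$$

*Proof.* We have $w\cdot h(tu)=\sum_k h_kt^k\,wu^k$. To the coefficient of $t^d$ the index $k=0$ contributes $w_d$, the index $k=d$ contributes $h_d$, and larger indices contribute nothing.

For $0<k<d$ put $m:=d-k$ and $z:=v^{m/d}$. By the definition of $v$ we have $w\equiv v-tv'/d$ modulo $t^d$. Hence
$$wu^k\;\equiv\;v^{-k/d}\Big(v-\frac{tv'}{d}\Big)\;=\;z-\frac{tz'}{m}\pmod{t^d}.$$
The coefficient of $t^m$ on the right is $z_m-z_m=0$. Since $m<d$, the index $k$ contributes nothing. ∎

**3.3 Theorem.** *Let $\mathcal N=\bigoplus\mathcal N_k$ be a $\pi$-grading. Suppose that for some $d>0$ we have $\pi(\mathcal N)\subset\mathcal N_d$ and $\pi(\mathcal N_k)=0$ whenever $k\ne d$. Then for each $a\in\mathcal N$ there is an affine bijection $g_a$ of $\mathcal N$ with*
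$$g_a(0)=a\qquad\text{and}\qquad f\circ g_a=f+f(a).$$
*The group $\mathsf A_f$ is transitive on $S$ and on every other level set $f^{-1}(c)$, $c\in\pi(\mathcal N)$. Moreover $f^{-1}(c)=S+c$.*

*Proof.* For $x=\sum x_k$ with $x_k\in\mathcal N_k$ write $\hat x:=\sum x_kt^k$. Let $B\subset\mathcal N^0[t]$ be the unital subalgebra generated by the spaces $\mathcal N_kt^k$. It is spanned by $1$ and the sets $\mathcal N_{j_1}\cdots\mathcal N_{j_r}t^{j_1+\dots+j_r}$. So if $p\in B$, then every term $p_kt^k$ lies in $B$, and (b) gives $\pi(p_k)=0$ for $k\neq d$. Thus
$$\pi\big(p(1)\big)=\pi(p_d)\qquad\text{for all }p\in B.\tag{3.4}$$

Take $w:=\exp\hat a\in B$ in Lemma 3.2. Then $v$ and $u$ belong to $B$. Define
$$g_a(x):=a+x+\sum_{0<k<d}\big(u(1)^k-1\big)\,x_k .\tag{3.5}$$
Since $u(1)\in1+\mathcal N$, condition (a) shows that the last sum is a linear operator in $x$ whose $d$-th power is zero. Hence $g_a$ is an affine bijection, and clearly $g_a(0)=a$.

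The point $g_a(x)$ is the value at $t=1$ of
$$p:=\hat a+\hat x+\sum_{0<k<d}(u^k-1)\,x_kt^k\;\in\;B .$$
Because $u\equiv1$ modulo $t$, we have $p\equiv\hat a+\hat x(tu)$ modulo $t^{d+1}$. With $h:=\exp\hat x\in B$ this gives $\exp p\equiv w\cdot h(tu)$ modulo $t^{d+1}$. Now (3.4) and Lemma 3.2 yield
$$f(g_a(x))=\pi\big([t^d]\exp p\big)=\pi(w_d)+\pi(h_d)=f(a)+f(x).$$

If $f(a)=f(b)$, then $g_b\circ g_a^{-1}$ lies in $\mathsf A_f$ and sends $a$ to $b$. This proves transitivity. Finally, for $a=c\in\pi(\mathcal N)$ we have $w=\exp(ct^d)$, so $u=1$ and $f(c)=\pi(w_d)=c$. Therefore $f(x+c)=f(x)+c$ for all $x$, and $f^{-1}(c)=S+c$. ∎

Theorem 3.3 contains [4, Theorem 3.2], where the assertion about the other level sets is made under the assumption $\pi(\mathcal N)\subset\operatorname{Ann}(\mathcal N)$.

The choice of $u$ is dictated by the classical invariance of formal residues under a change of variable, which also underlies Lagrange inversion; see [5]. Indeed, for $\psi:=tu$ the form $\psi^{-d-1}d\psi$ is the part of $w\,t^{-d-1}dt$ that has poles of order at least two. Maps that multiply $x_k$ by the $k$-th power of a unit already occur in Isaev's proof for graded Gorenstein algebras [6, Section 4]. There the units are $(1-jy)^{-1/j}$ with $y\in\mathcal N_j$, and $d-1$ such maps are composed, with parameters found by recursion. Formula (3.5) supplies the required unit at once.

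## 4. Admissible algebras

Following [2] and [4], we call $\mathcal N$ *admissible* if it has finite dimension and $\operatorname{Ann}(\mathcal N)$ has dimension one. The set of all projections on $\mathcal N$ with range $\operatorname{Ann}(\mathcal N)$ is denoted by $\Pi(\mathcal N)$.

Let $\mathcal N$ be admissible and $\pi\in\Pi(\mathcal N)$. We choose a generator $s$ of $\operatorname{Ann}(\mathcal N)$ and use it to regard $f$ as a scalar polynomial. From $\exp(x+\tau s)=\exp x+\tau s$ we get $f(x+\tau s)=f(x)+\tau$. Hence Lemma 2.1 applies to $f$ and to its translates.

**4.1 Lemma.**

(i) *If $y\in\mathcal N^0$ and $\pi(y\exp x)=0$ for all $x\in\mathcal N$, then $y=0$.*

(ii) *The map $c\mapsto\pi\circ M_{\exp c}$ is a bijection from $S$ onto $\Pi(\mathcal N)$.*

(iii) *For $y,z\in\mathcal N$ we have $\partial_y\partial_zf=\partial_{yz}f$. Moreover $\partial_yf=0$ only if $y=0$.*

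(iv) *If $\dim\mathcal N>1$, then $S$ spans $\mathcal N$.*

*Proof.* (i) The set $\exp\mathcal N=1+\mathcal N$ spans $\mathcal N^0$, so $\pi$ vanishes on the ideal $y\mathcal N^0$. If $y\neq0$, the last non-zero term of the chain $y\mathcal N^0\supset y\mathcal N\supset y\mathcal N^2\supset\cdots$ is annihilated by $\mathcal N$. It therefore equals $\mathbb Fs$, which contradicts $\pi(s)=s$.

(ii) By (i) and a dimension count, each linear map $\rho:\mathcal N^0\to\mathbb Fs$ equals $\pi\circ M_e$ for exactly one $e\in\mathcal N^0$. The condition $\rho(s)=s$ says that $e=\exp c$ for some $c\in\mathcal N$. The condition $\rho(1)=0$ then says that $c\in S$.

(iii) We have $\partial_yf(x)=\pi(y\exp x)$. Differentiating again gives the first claim, and (i) gives the second.

(iv) Suppose that a non-zero linear form vanishes on $S$. Then $f$ divides it and so has degree one. By (iii) all products $yz$ vanish, whence $\mathcal N=\operatorname{Ann}(\mathcal N)$ has dimension one. ∎

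Parts (i) and (ii) are known, with essentially these proofs; see [2, Propositions 2.1 and 2.2] and [4, Lemmas 4.1 and 4.6].

**4.2 Theorem.** *Let $\mathcal N$ and $\tilde{\mathcal N}$ be admissible algebras, of possibly different dimensions, with $\dim\tilde{\mathcal N}>1$. Let $\pi\in\Pi(\mathcal N)$ and $\tilde\pi\in\Pi(\tilde{\mathcal N})$ have the nil-surfaces $S$ and $\tilde S$. For an arbitrary linear map $L:\mathcal N\to\tilde{\mathcal N}$ these two statements are equivalent:*

(i) *$L$ is an isomorphism of algebras.*

(ii) *There is a $c\in\mathcal N$ with $L(S-c)=\tilde S$.*

*When they hold, only one $c=c_{L,\pi,\tilde\pi}$ satisfies* (ii)*. It is the unique point of $S$ with $\tilde\pi=L\circ\pi\circ M_{\exp c}\circ L^{-1}$. Moreover*
$$S=\{c_{L,\pi,\rho}:\rho\in\Pi(\tilde{\mathcal N})\}.$$

*Proof.* (ii) ⟹ (i). By 4.1(iv) the map $L$ is surjective. Put $F:=\tilde f\circ L$, where $\tilde f:=\tilde\pi\circ\exp$. Lemma 2.1, applied with a preimage of the chosen generator of $\operatorname{Ann}(\tilde{\mathcal N})$, shows that $F$ is irreducible. Since $F$ vanishes on $S-c$, the same lemma shows that $f(x+c)$ divides $F(x)$. Hence
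$$F(x)=\lambda f(x+c)\qquad\text{for some }\lambda\in\mathbb F^*.\tag{4.3}$$
In particular $F$ shares with $f$ both properties in 4.1(iii).

By the chain rule, $\partial_yF=(\partial_{Ly}\tilde f)\circ L$. So $Ly=0$ implies $y=0$, and $L$ is bijective. Furthermore
$$\big(\partial_{L(yz)}\tilde f\big)\circ L=\partial_{yz}F=\partial_y\partial_zF=\big(\partial_{Ly}\partial_{Lz}\tilde f\big)\circ L=\big(\partial_{(Ly)(Lz)}\tilde f\big)\circ L .$$
Applying 4.1(iii) to $\tilde f$, we conclude that $L(yz)=(Ly)(Lz)$.

(i) ⟹ (ii). Extend $L$ by $L1=1$. By 4.1(ii) there is exactly one $c\in S$ with $L^{-1}\circ\tilde\pi\circ L=\pi\circ M_{\exp c}$. Then
$$\tilde\pi(\exp Lx)=L\big(\pi(\exp(x+c))\big)\qquad\text{for all }x\in\mathcal N,$$
and therefore $L(S-c)=\tilde S$.

Suppose that $c'$ also satisfies (ii). By (4.3) we have $f(x+c')=\mu f(x+c)$ for some $\mu\in\mathbb F^*$ and all $x$. Now 4.1(i) gives $\exp c'=\mu\exp c$. Both exponentials lie in $1+\mathcal N$, so $\mu=1$ and $c'=c$.

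The last assertion follows from 4.1(ii), because $\rho\mapsto L^{-1}\circ\rho\circ L$ maps $\Pi(\tilde{\mathcal N})$ onto $\Pi(\mathcal N)$. ∎

This is [4, Theorem 4.2]. The step from the hypersurface to its equation, which gives (4.3), is standard. It is used in [4, Proposition 5.4] for linear equivalences of nil-polynomials.

**Remark.** Up to this point the section needs only that $\mathbb F$ is infinite, that $\exp:\mathcal N\to1+\mathcal N$ is a group isomorphism, and that $\partial_y\exp x=y\exp x$. So the same proof works over every infinite field whose characteristic exceeds the nil-indices of $\mathcal N$ and $\tilde{\mathcal N}$. This is the setting of [7].

**4.4 Corollary.** *Two admissible algebras are isomorphic exactly when their nil-surfaces, formed with arbitrary projections onto the annihilators, are affinely equivalent.*

*Proof.* Either condition forces equal dimensions, and in dimension one both conditions hold. In higher dimensions apply Theorem 4.2, noting that every affine bijection has the form $x\mapsto L(x-c)$. ∎

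**4.5 Corollary.** *Let $\mathcal N$ be admissible and graded. Then $S_\rho$ is affinely homogeneous for every $\rho\in\Pi(\mathcal N)$, and $\operatorname{Aut}(\mathcal N)$ is transitive on $\Pi(\mathcal N)$ under conjugation.*

*Proof.* We may assume $\dim\mathcal N>1$. The highest non-zero summand $\mathcal N_d$ is the annihilator. Let $\pi$ be the projection onto it along the other summands. By 4.1(ii) we have $S_\rho=S_\pi-c$ for some $c\in S_\pi$, and this set is affinely homogeneous by Theorem 3.3. The linear part $L$ of $g_c$ maps $S_\pi$ onto $S_\pi-c=S_\rho$. Theorem 4.2 now gives $L\in\operatorname{Aut}(\mathcal N)$ and $\rho=L\circ\pi\circ L^{-1}$. ∎

Corollary 4.5 is due to Fels and Kaup [4] and to Isaev [6]. It fails for general admissible algebras; see [4, Section 8] and the infinite series of examples of Avdeev and Zaitseva [1].

## 5. An example

Let $\mathcal N$ have the basis $\varepsilon,\varepsilon^2,\varepsilon^3$ with $\varepsilon^4=0$, graded by the powers of $\varepsilon$. Let $\pi$ be the graded projection onto $\mathbb F\varepsilon^3$. In the corresponding coordinates,
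$$f=x_3+x_1x_2+\tfrac16x_1^3 ,$$
so $S$ is Cayley's cubic surface.

For $a=(a_1,a_2,a_3)$, Lemma 3.2 gives $u\equiv1-\frac12a_1\varepsilon t-a_2\varepsilon^2t^2$ modulo $t^3$. Formula (3.5) becomes
$$g_a(x)=\big(a_1+x_1,\;\;a_2+x_2-\tfrac12a_1x_1,\;\;a_3+x_3-a_2x_1-a_1x_2\big),$$
and substitution confirms that $f(g_a(x))=f(x)+f(a)$.

The non-zero second derivatives of $f$ are $\partial_1\partial_1f=\partial_2f$ and $\partial_1\partial_2f=\partial_3f$. As in the proof of Theorem 4.2, they return the multiplication table $\varepsilon\cdot\varepsilon=\varepsilon^2$, $\varepsilon\cdot\varepsilon^2=\varepsilon^3$.

## References

[1] Avdeev, R., Zaitseva, Y.: An infinite series of Gorenstein local algebras failing the affine homogeneity property. arXiv:2604.04793.

[2] Fels, G., Isaev, A., Kaup, W., Kruzhilin, N.: Isolated hypersurface singularities and special polynomial realizations of affine quadrics. J. Geom. Anal. **21** (2011). arXiv:1007.4356.

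[3] Fels, G., Kaup, W.: Classification of commutative algebras and tube realizations of hyperquadrics. arXiv:0906.5549.

[4] Fels, G., Kaup, W.: Nilpotent algebras and affinely homogeneous surfaces. Math. Ann. **353** (2012). arXiv:1101.3088.

[5] Gessel, I.M.: Lagrange inversion. J. Combin. Theory Ser. A **144**, 212–249 (2016).

[6] Isaev, A.V.: On the affine homogeneity of algebraic hypersurfaces arising from Gorenstein algebras. Asian J. Math. **15**, 631–640 (2011). arXiv:1101.0452.

[7] Isaev, A.V.: A criterion for isomorphism of Artinian Gorenstein algebras. J. Commut. Algebra **8** (2016). arXiv:1506.04211; earlier version arXiv:1201.6100.

[8] Khovanskii, A., Monin, L.: Gorenstein algebras and toric bundles. arXiv:2106.15562.
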